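\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capacity}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\title{Polarity of Higher Dirichlet Liouville Spectral Gaps}
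\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $0<\gamma<2$, all collisions of Dirichlet Liouville eigenvalues
have zero $1$-capacity for the Green-response form of the whole spectrum,
and the spectrum stays simple along the Ornstein--Uhlenbeck process of the
free field. For the form of the first $N$ eigenvalues we prove polarity of
every gap but the last, and of the last when $\gamma$ is small. The proof
rests on a small-gap estimate of order $\eps^2$, which is sharp for every
gap after the first.
\end{abstract}

\section{Introduction}

The Dirichlet Liouville spectrum is almost surely simple \cite{Cai}.
Whether a diffusion of the spectrum can reach a multiple eigenvalue is a
question about capacity, which Cai \cite{CaiGap} answered for the first
gap. There, positivity of the ground state bounds the gap from below for
each realization of the field. The higher gaps admit no such bound. They
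do close under Cameron--Martin shifts, and the von Neumann--Wigner count
\cite{vNW} predicts that this happens in codimension two, the borderline
for polarity. We prove a small-gap estimate with exactly this exponent and
deduce that these collisions are polar too.

Liouville Brownian motion is due to \cite{Ber,GRV}, and its Weyl law to
\cite{BW}. The response forms come from \cite{CaiMV}. Almost sure linear
independence of eigenfunction products is proved in \cite{CaiGeo}; we need
a quantitative statement that holds near the collision set. From
\cite{CaiGap} we take the Whitney moment bounds and the idea of rotating
only the low frequencies of the field.

We keep the setting of \cite{CaiGap}. The domain $D\subset\R^2$ is smooth,
bounded and connected, and $H=H_0^1(D)$ has the inner product
$\ip uv_H=\frac1{2\pi}\int\nabla u\cdot\nabla v$, with Green kernel $G$.
Let $h$ be the Gaussian free field with covariance $G$, and let $\mu$ be its
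Wick-normalized chaos with parameter $0<\gamma<2$. The eigenvalues of
$\ip\phi u_H=\lambda\int\phi u\,d\mu$ are $\lambda_1<\lambda_2\le\cdots$.
For $2\le N\le\infty$ put
\[
 Y_i=\log\lambda_i,\quad Y=(Y_i)_{i\le N},\quad
 \rho=\operatorname{Law}(Y),\quad S=\operatorname{supp}\rho,\quad
 \Sigma_k=\{y\in S:y_k=y_{k+1}\}.
\]
Write $\Gamma F=\|\nabla_hF\|_H^2$, where $\nabla_h$ is the Gaussian
gradient. The minimal form $E_0^{\min}$ is the closure in $L^2(\rho)$ of
$u\mapsto\E\,\Gamma(u(Y))$, defined on $C_c^\infty(\R^N)|_S$ if $N<\infty$
and on $C_b^\infty$ cylinder functions if $N=\infty$. For $N<\infty$ it is
regular, has a conservative diffusion $X^{\min}$, and is extended by the
canonical form $E_*$ of \cite{CaiMV}. The capacity $\Capacity_{E,1}(A)$ is
the infimum of $E(u,u)+\|u\|_{L^2(\rho)}^2$ over all $u$ in the form domain
with $u\ge1$ a.e.\ on a neighborhood of $A$. Finally, let $(h_t)$ be the
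stationary Ornstein--Uhlenbeck process of $h$. Each $Y_i$ is in the
Gaussian Sobolev space $\mathbb D^{1,2}$ \cite{CaiMV}, so $Y_i(h_t)$ has a
continuous modification, which we always use.

\begin{theorem}\label{thm:main}
Let $0<\gamma<2$.
\begin{enumerate}
\item[(i)] If $N=\infty$, then
$\Capacity_{E_0^{\min},1}(\bigcup_{k\ge1}\Sigma_k)=0$. Moreover,
\[
 \Pp\{Y_1(h_t)<Y_2(h_t)<Y_3(h_t)<\cdots\text{ for all }t\ge0\}=1.
\]
\item[(ii)] If $N<\infty$ and $k\le N-2$, then
$\Capacity_{E_0^{\min},1}(\Sigma_k)=\Capacity_{E_*,1}(\Sigma_k)=0$, and for
every initial law $\pi\ll\rho$,
\[
 \Pp_\pi\{X_k^{\min}(t)<X_{k+1}^{\min}(t)\text{ for all }t\ge0\}=1.
\]
\item[(iii)] There is $\gamma_0(N,D)>0$ such that, for $\gamma<\gamma_0$,
the conclusions of (ii) also hold for $k=N-1$.
\end{enumerate}
\end{theorem}

The theorem of \cite{CaiGap} is the case $k=1$, $2\le N<\infty$. We leave
one case open: the last gap of a truncation $3\le N<\infty$ when
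$\gamma\ge\gamma_0$. Our argument for general $\gamma$ uses a cutoff in
$y_{k+2}$, which is then not a coordinate.

Theorem~\ref{thm:main} follows from an estimate at a fixed time. Put
$g_k=Y_{k+1}-Y_k$, $g_0=\infty$ and
$\Omega_{k,R}=\{|Y_1|\le R,\ |Y_{k+1}|\le R\}$.

\begin{theorem}\label{thm:repulsion}
For $0<\gamma<2$ and $k,R\ge1$ there are $c,C>0$ such that, for $0<\eps<1$,
\begin{align}
 \Pp(\Omega_{k,R},\ g_{k-1}\wedge g_{k+1}\ge1/R,\ g_k\le\eps)&\le C\eps^2,
 \label{eq:pair}\\
 \Pp(\Omega_{k,R},\ g_k+g_{k+1}\le\eps)&\le C\eps^{2+c}.\label{eq:triple}
\end{align}
If $k\ge2$ and $R$ is large, the left side of \eqref{eq:pair} is at least
$c\eps^2$. If $\gamma$ is small in terms of $k$ and $D$, then
\eqref{eq:pair} holds without the condition on $g_{k\pm1}$.
\end{theorem}

Section~\ref{sec:ucp} bounds products of eigenfunctions from below when the
measure is tame. In that case a dilation of the gap passes from one scale
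of $\eps$ to the next with summable loss. Sections~\ref{sec:rotations} and
\ref{sec:pairs} show that near-collisions for the remaining measures are
rarer by a power of $\eps$. Section~\ref{sec:capacity} completes the
proofs. A uniform GMC estimate and a matrix lemma are proved in the
appendices.

\section{Preliminaries}

The facts up to \eqref{eq:response} are taken from
\cite[Sections 2, 3, 5 and Lemma A.2]{CaiGap}. If $1<p<4/\gamma^2$ and
$0<\alpha<(p-1)(2/p-\gamma^2/2)$, there is a random $C_\alpha\ge1$ with
\begin{equation}\label{eq:frostman}
 \mu(B(z,r))\le C_\alpha r^\alpha\quad(z\in\R^2,\ r>0),
 \qquad\E C_\alpha^p<\infty.
\end{equation}
Fix such an $\alpha\le1$ and put $\Lambda=1+\log C_\alpha$. The letter $Q$
denotes a Whitney square of $D$, with side $r_Q$ and center $c_Q$. There
are $O(2^j)$ squares of side $\asymp2^{-j}$. They carry cutoffs
$\one_Q\le\eta_Q\le1$, supported in $B(c_Q,2r_Q)\Subset D$, with
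$|\nabla\eta_Q|\le C/r_Q$ and
\begin{equation}\label{eq:hardy}
 \sum\nolimits_Q\|\eta_Qf\|_H^2\le p_0\|f\|_H^2,\qquad p_0=p_0(D).
\end{equation}
Write $Q\sim Q'$ if $\dist(Q,Q')\ge r_Q\vee r_{Q'}$. For
$1<q<4/\gamma^2$,
\begin{equation}\label{eq:moments}
 \E\mu(Q)^q\le Cr_Q^{2q},\qquad
 \E[\mu(Q)^q\mu(Q')^q]\le C(r_Qr_{Q'})^{2q}\quad(Q\sim Q').
\end{equation}
We have
$G(z,z')\asymp\log(1+\dist(z,\partial D)\dist(z',\partial D)/|z-z'|^2)$.
So $G\ge cr_Qr_{Q'}$ on $Q\times Q'$, and $G\ge c$ there if $Q\not\sim Q'$.
Let $(e_i)$ be the $H$-orthonormal Dirichlet eigenfunctions of $-\Delta$,
with eigenvalues $\kappa_i$. Let $\xi$ be a centered Gaussian field with
covariance $G_\tau=\sum e^{-\tau\kappa_i}e_i\otimes e_i$, where
$\tau\le1/2$. Then $0\le G_\tau\le G$ and
\begin{equation}\label{eq:heat}
 \sup_z\int(G-G_\tau)(z,\cdot)\,d\mu\le CC_\alpha\tau^{\alpha/2},\qquad
 \E\|\xi\|_\infty+\sup_z\E\xi(z)^2\le C\log\frac1\tau.
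\end{equation}
The first bound holds for any measure with the growth \eqref{eq:frostman}.
Also, by \cite[Lemma 3.2]{CaiGap},
\begin{equation}\label{eq:response}
 \Gamma Y_i\le\gamma^2\lambda_1^{-1}\|\phi_i\|_\infty^2\le C_R\Lambda
 \qquad\text{if }|Y_1|,|Y_i|\le R,
\end{equation}
for normalized eigenfunctions $\phi_i$. The two-sided bound on $G$ implies
the 3G inequality (see \cite{CZ})
\begin{equation}\label{eq:3G}
 G(z,z')G(z',z'')\le C\,G(z,z'')\,[1+G(z,z')+G(z',z'')].
\end{equation}

Fix $k\ge1$, $\beta\ge2$ and an energy $\lambda\in[1/\beta,\beta]$. All
estimates are uniform in $\lambda$. Put $\nu=\lambda\mu$, and let
$\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\nu)$. The operator
$Tf=\int G(\cdot,z)f(z)\,\nu(dz)$ satisfies $\ip{Tf}u_H=\ip fu$. Its
eigenvalues are $t_j=\lambda/\lambda_j$, and from now on its eigenfunctions
$\phi_j$ are orthonormal in $L^2(\nu)$. Define
\begin{gather*}
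 V(\delta)=\operatorname{span}\{\phi_j:|t_j-1|\le\delta\},\qquad
 d_*=\inf_{j\ne k,k+1}|t_j-1|,\\
 \cC_\eps^\beta=\{t_1<\beta,\ |t_k-1|<\eps,\ |t_{k+1}-1|<\eps\}.
\end{gather*}

Let $a_Q=\sup_z\int_Q(1+\log_+|z-z'|^{-1})\,\nu(dz')$. Condition
$\mathrm L(Z,r,b)$ says that some family $\cH$ of squares of side at most
$r$ satisfies
\[
 \sum_{Q\in\cH}\log\frac1{r_Q}\le Z,\qquad
 \sum_{Q\notin\cH,\ r_Q\le r}a_Q\le b\sqrt r.
\]
Fix a small $r_0>0$ and a compact $D_0\subset D$ with
$|D_0|\ge\frac9{10}|D|$. Condition $\mathrm T(Z,b)$ consists of
$\mathrm L(Z,r_0,b)$ and the bounds
\begin{equation}\label{eq:tame}
 \nu(B(z,r))\le be^Zr^\alpha\quad(z\in\R^2,\ r>0),\qquad
 \nu(B(z,r))\ge b^{-1}e^{-Z}r^9\quad(z\in D_0,\ r\le1).
\end{equation}
We call $\nu$ \emph{$Z$-tame} if $\mathrm T(Z,4)$ holds.

\begin{lemma}\label{lem:tail}
If $r_0$ is small, there are $c_0,C>0$ such that, for $Z\ge1$ and
$r\le r_0$, each of $\mathrm T(Z,1)$ and $\mathrm L(Z,r,1)$ fails with
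probability at most $Ce^{-c_0Z}$. For $\mathrm T(Z,1)$ one may take
$\alpha=1$ and any prescribed $c_0$, provided $\gamma$ is small in terms of
$c_0$ and $D$.
\end{lemma}

The proof is in Appendix~\ref{sec:gmc}.

\section{Spatial localization and eigenfunction products}\label{sec:ucp}

The next estimate is deterministic. As in \cite{KSW,LS}, we divide by a
positive multiplier and use the $\bar\partial$ operator. The multiplier is
built from a covering controlled by the Morse index, in the spirit of
\cite{GNY}.

\begin{proposition}\label{prop:ucp}
There is $C_1=C_1(D,k,\alpha)$ such that the following holds for large $Z$.
If $\nu$ is $Z$-tame and $|t_k-1|\le e^{-C_1Z}$, then
\begin{equation}\label{eq:product}
 \|T(ff')\|_H\ge e^{-C_1Z}\|f\|\,\|f'\|,\qquad f,f'\in V(e^{-C_1Z}).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $D,k,\alpha$. Let $\eta=e^{-C'Z}$ with
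$C'$ large, let $|t_k-1|\le\eta$, and let $f\in V(\eta)$ have norm one. We
claim that
\begin{equation}\label{eq:sublevel}
 |\{|f|\le\eta\}|\le|D|/10.
\end{equation}
This suffices. By \eqref{eq:tame} and $|\nabla_zG(z,z')|\le C/|z-z'|$, the
$C^{\alpha/4}$ norm of $f$ is at most $e^{CZ}$. Two such functions $f,f'$
therefore exceed $\eta/2$ in modulus on a common disc of radius $e^{-CZ}$
centered in $D_0$. Hence $\|ff'\|\ge e^{-CZ}$, and \eqref{eq:product}
follows from
\begin{equation}\label{eq:duality}
 \|ff'\|^2\le\|T(ff')\|_H\,\|ff'\|_H.
\end{equation}

\emph{Step 1: a positive form.}
Put $\mathcal V=2\pi\nu/t_k$ and
$\cQ(w)=\int_D|\nabla w|^2-\int w^2\,d\mathcal V$. On $H$ this form has
negative index less than $k$. Schur's test for the Bessel kernel gives
\begin{equation}\label{eq:trace}
 \int w^2\,d\mathcal V\le Ce^Z\|w\|_{H^{1-\alpha/4}(D)}^2
 \le\tfrac12\|\nabla w\|_{L^2(D)}^2+e^{CZ}\|w\|_{L^2(D)}^2.
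\end{equation}
Call an open set $U$ good if $\cQ\ge0$ on $H_0^1(U\cap D)$. Discs of radius
$e^{-CZ}$ are good. Start with $U_0=\R^2$. If $U_{i-1}$ is not good, choose
a disc $B(z_i,r_i)$ of nearly minimal radius whose intersection with
$U_{i-1}$ is not good, so that every $U_{i-1}\cap B(z,r_i/2)$ is good. Put
$U_i=U_{i-1}\setminus\overline{B(z_i,r_i)}$. The chosen intersections are
disjoint, so the process stops after fewer than $k$ steps.

Let $W_{z,r}=r^2(r^2+|\cdot-z|^2)^{-2}$. At step $i$ take a partition
$\sum\chi^2=1$ in which one function vanishes near
$\overline{B(z_i,r_i)}$, the others are supported in discs of radius
$r_i/2$, and $\sum|\nabla\chi|^2\le CW_{z_i,r_i}$. The localization formula
$\cQ(w)=\sum\cQ(\chi w)-\int\sum|\nabla\chi|^2w^2$ then gives
$\cQ+C\sum_iW_{z_i,r_i}\ge0$ on $H$.

To pass to $H^1(D)$, add to $\cH$ the finitely many squares with $r_Q>r_0$.
Put $\vartheta=\frac\pi2\max_{\cH}\eta_Q$ and localize with
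$\sin\vartheta$ and $\cos\vartheta$. The function $w\sin\vartheta$ is in
$H$. The function $w'=w\cos\vartheta$ vanishes on $\bigcup\cH$, so Schur's
test gives $\int w'^2\,d\mathcal V\le C\sqrt{r_0}\|w'\|_{H^1}^2$ and
$\cQ(w')\ge-\int w'^2$. Thus $\cQ+W/2\ge0$ on $H^1(D)$, where
\begin{equation}\label{eq:W}
 W=C\sum\nolimits_iW_{z_i,r_i}\ge1\text{ on }D,\qquad
 \sum\nolimits_i(1+|\log r_i|)\le CZ.
\end{equation}
The list $(z_i,r_i)$ now includes $(c_Q,r_Q)$ for $Q\in\cH$ and one unit
disc. By \eqref{eq:trace}, $\cQ+W\ge e^{-CZ}\|\cdot\|_{H^1}^2$.

\emph{Step 2: the multiplier.}
We have $\|(\Delta+\mathcal V)f\|_{H^{-1}}\le e^{CZ}\eta$. Smooth compactly
supported approximations of $\mathcal V$, obtained by restriction and
mollification, keep its upper bound on discs. By \eqref{eq:trace} and
compactness, their forms converge in norm on $H^1(D)$. We may thus take
$\mathcal V$ smooth and keep the last two estimates. Put
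$\mathcal L=-\Delta-\mathcal V+W$. There is $f_1\in H$ with
$\|f_1\|_H\le e^{CZ}\eta$ and $\mathcal L(f-f_1)=Wf$.

Let $\varphi$ solve $\mathcal L\varphi=W$ with Neumann conditions. Since
$\mathcal L(\varphi-1)\ge0$, coercivity gives $\varphi\ge1$. It also gives
$\|\varphi\|_{H^1}\le e^{CZ}$. From
$(1-\Delta)\varphi\le\mathcal V\varphi+W$, the logarithmic bound on the
Neumann kernel and Cauchy--Schwarz, we get $\varphi\le e^{CZ}$. The function
$w=(f-f_1)/\varphi\in C^2(\overline D)$ vanishes on $\partial D$ and
satisfies
\begin{equation}\label{eq:w}
 -\operatorname{div}(\varphi^2\nabla w)=W\varphi(f-w),\qquad
 |\Delta w|\le2|\nabla\log\varphi|\,|\nabla w|+W(|w|+|f_1|).
\end{equation}
Suppose that \eqref{eq:sublevel} fails. Then $A=\{|w|\le\sqrt\eta\}$ has
area at least $|D|/20$. Testing \eqref{eq:w} with the truncation of $w$ at
$\pm\sqrt\eta$ gives $\int_A|\nabla w|^2\le e^{CZ}\sqrt\eta$.

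\emph{Step 3: weighted inequalities.}
Let $\kappa$ bound the absolute curvature of $\partial D$. Let $\Psi_0$ be
the mean-zero solution of
\[
 \Delta\Psi_0=9W-b\one_A\text{ in }D,\qquad
 \partial_n\Psi_0=-\kappa\text{ on }\partial D,
\]
where solvability determines $0<b\le CZ$. By \eqref{eq:W},
$|\Psi_0|\le CZ$. Put $\Psi=\Psi_0-4\log\varphi$ and
$\Phi=\Psi+\frac12\log W$. We have
$-\Delta\log\varphi\ge|\nabla\log\varphi|^2-W$. Also
$\Delta\log W_{z,r}=-8W_{z,r}$, so $\Delta\log W\ge-8W$ by convexity of
$\log\sum e^{x_i}$. Therefore
\begin{equation}\label{eq:weights}
 |\Psi|\le CZ,\qquad
 \Delta\Psi\ge4|\nabla\log\varphi|^2+5W-b\one_A,\qquad
 \Delta\Phi\ge W-b\one_A.
\end{equation}
We use two inequalities:
\begin{equation}\label{eq:carleman}
 \int e^{2\Phi}|\nabla w|^2\ge\int e^{2\Phi}w^2\Delta\Phi,\qquad
 \int e^{2\Psi}(\Delta w)^2\ge2\int e^{2\Psi}|\nabla w|^2\Delta\Psi.
\end{equation}
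For the first, expand $|\nabla(e^\Phi w)-e^\Phi w\nabla\Phi|^2$ and
integrate the cross term by parts. For the second, put
$F=2e^\Psi\partial w$. Then
\[
 e^{2\Psi}(\Delta w)^2=4|\bar\partial F-F\bar\partial\Psi|^2
 =4|\partial F+F\partial\Psi|^2-4\det DF-2\nabla\Psi\cdot\nabla|F|^2.
\]
On $\partial D$ the vector $\overline F$ is normal, so
$|4\int\det DF|=2|\oint\operatorname{Im}(\overline F\,dF)|
\le2\kappa\oint|F|^2$. This is absorbed by the boundary term
$2\kappa\oint|F|^2$ produced by the last summand.

Insert \eqref{eq:w} and \eqref{eq:weights} in \eqref{eq:carleman}. The terms
with $\nabla\log\varphi$ cancel. For $I_1=\int We^{2\Psi}|\nabla w|^2$ and
$I_0=\int W^2e^{2\Psi}w^2$ we obtain
\[
 I_0\le I_1+e^{CZ}\sqrt\eta,\qquad10I_1\le4I_0+e^{CZ}\sqrt\eta.
\]
Hence $\|w\|_H\le e^{CZ}\eta^{1/4}$, and
$1=\|\varphi w+f_1\|\le e^{CZ}\eta^{1/4}$. The constants in Steps 1--3 do
not depend on $C'$, so this is false for large $C'$.
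\end{proof}

A real quadratic form in two variables is a product of linear forms or, up
to sign, a sum of two squares. Since $G\ge0$, the proposition gives
\begin{equation}\label{eq:transversal}
 \|T(c_1\phi_k^2+c_2\phi_k\phi_{k+1}+c_3\phi_{k+1}^2)\|_H
 \ge\tfrac14e^{-C_1Z}|c|
\end{equation}
whenever $\nu$ is $Z$-tame and $\phi_k,\phi_{k+1}\in V(e^{-C_1Z})$.

\section{Gaussian rotations and small-ball estimates}\label{sec:rotations}

From now on $\eps$ is small, and
\[
 \ell=\log(1/\eps),\qquad K=\exp((\log\ell)^2),\qquad\tau=e^{-\ell^4}.
\]
We write $x\preceq y$ for $x\le\ell^Cy$. Call $\nu$ \emph{regular} if, for
a fixed $C$,
\[
 \|T\|\le C,\quad\nu(D)\le C\ell,\quad
 \nu(B(z,r))\le\eps^{-C}r^\alpha,\quad\text{and }
 \mathrm L(C\ell,K^{-2},C)\text{ holds}.
\]
Since $\nu(Q)\le\|\eta_Q\|^2\le C\|T\|$, Lemma~\ref{lem:tail} shows that
$t_1<\beta$ implies regularity outside an event of probability $O(\eps^4)$.
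For regular $\nu$, all $z$ and all Borel sets $A$,
\begin{equation}\label{eq:regular}
 \int_{\{G(z,\cdot)>C\ell\}}G(z,\cdot)^2\,d\nu\le\eps^{10},\qquad
 \int_A(1+G(z,\cdot))^2\,d\nu\preceq\nu(A)+\eps^{10}.
\end{equation}
In particular $\|T\|_{\mathrm{HS}}\preceq1$ and
$\|Tf\|_\infty+\|Tf\|_H\preceq\|f\|$.

Write $h=h'+\xi/(\gamma K)$, where $\xi$ has covariance $G_\tau$ and is
independent of $h'$. Then $\nu=e^{\xi/K}\nu'$ with $\nu'$ independent of
$\xi$. By \eqref{eq:heat} and Gaussian concentration,
$\Pp(\|\xi\|_\infty>\ell^5)\le e^{-\ell^5}$. We fix a regular $\nu'$ and
write $\Pp'$ for the law of $\xi$ restricted to
$\{\|\xi\|_\infty\le\ell^5\}$. On this event $\nu$ is regular too, and if
$\nu$ is not $Z$-tame, then $\nu'$ violates $\mathrm T(Z,2)$. That in turn
forces $\nu$ to violate $\mathrm T(Z,1)$. Hence
\begin{equation}\label{eq:wild}
 \Pp\{\nu'\text{ violates }\mathrm T(Z,2)\}\le Ce^{-c_0Z}.
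\end{equation}

For a function $F$ of the measure, let $\dot F=\ip{\nabla F}w_H$ be its
derivative at $t=0$ along $e^{tw}\nu$. With $R_\sigma=(1-\sigma T)^{-1}$,
the resolvent identity gives
\begin{equation}\label{eq:derivative}
 \nabla\ip a{R_\sigma a'}=T(R_\sigma a\cdot R_\sigma a').
\end{equation}
We consider such matrix elements with $\sigma\in[1,2]$ and
$\|a\|_\infty,\|a'\|_\infty\le K^C$, where $\sigma,a,a'$ do not depend on
$\xi$. An \emph{observable} is a quotient of two polynomials in them, each
of degree at most two, with at most two terms and coefficients in $[-1,1]$.
It is \emph{admissible} at $\nu$ if its denominator has modulus at least
one and its resolvents have norm at most $\eps^{-2}$. The next lemma adapts
Kane's strong anticoncentration inequality for Gaussian polynomials
\cite{Kane}.

\begin{lemma}\label{lem:ball}
Let $F_1,\dots,F_q$ be observables, $q\le2\ell$, $b_i\ge\eps$ and $J>0$.
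The event that all $F_i$ are admissible, $|F_i|\le b_i$ and
$\|\nabla F_1\wedge\dots\wedge\nabla F_q\|_H\ge J\prod b_i$ has
$\Pp'$-probability at most $K^{2q}/J+e^{-\ell^2}$.
\end{lemma}

\begin{proof}
Assume $J\ge1$, put $J'=J\prod b_i\ge e^{-2\ell^2}$, and call the event
$\mathcal E$. Take independent copies $\xi_0,\dots,\xi_q$ of $\xi$ and put
$\xi_\theta=\sum\theta_i\xi_i$. At a fixed point of the sphere
$\mathbb S^q$, the field $\xi_\theta$ and its derivatives in an orthonormal
tangent frame are independent copies of $\xi$. Given $\xi_\theta$, the
Jacobian of $\theta\mapsto F(\xi_\theta)$ is therefore $K^{-q}$ times the
determinant of a standard Gaussian matrix, times the volume spanned by the
gradients for the kernel $G_\tau$. On $\mathcal E$ we have
$\nabla F_i=Tf_i$ with $|f_i|\le\eps^{-C}$, so this volume is at least
$J'/2$ by \eqref{eq:heat}. The Gaussian determinant has modulus at least
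$(4q)^{-q}$ with probability at least $1/2$. Thus
\begin{equation}\label{eq:slice}
 \tfrac12|\mathbb S^q|\,\Pp'(\mathcal E)\le\E|\Theta|,\qquad
 \Theta=\{\theta\in\mathbb S^q:\xi_\theta\in\mathcal E,\
 |\operatorname{Jac}F|\ge(8qK)^{-q}J'\}.
\end{equation}

Suppose that all $\|\xi_i\|_\infty\le\ell^5$; the complement accounts for
the term $e^{-\ell^2}$. For complex $|\theta|\le4$, the Green operator
$T_\theta$ of $e^{\xi_\theta/K}\nu'$ is holomorphic on $L^2(\nu')$, with
$\|T_\theta\|_{\mathrm{HS}}\preceq1$. By Carleman's inequality
\cite[Chapter 9]{Simon}, $\det_2(1-\sigma T_\theta)$ and
$\det_2(1-\sigma T_\theta)R_\sigma$ are holomorphic and bounded by
$\exp(C+C\|T_\theta\|_{\mathrm{HS}}^2)\le\exp(\ell^C)$. On $\Theta$ the
determinant has modulus
$\prod|1-\sigma t_j|e^{\sigma t_j}\ge\exp(-\ell^C)$. Truncating Taylor
series gives a rational map $\widetilde F$ of degree $\preceq1$ whose values
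and first derivatives on $\Theta$ are within $e^{-\ell^4}$ of those of $F$.
By B\'ezout's theorem each value has at most $\ell^{Cq}$ regular preimages
on $\mathbb S^q$. The area formula gives
$|\Theta|(8qK)^{-q}J'\le\ell^{Cq}\prod b_i$. Since
$|\mathbb S^q|\ge\ell^{-Cq}$, the lemma follows from \eqref{eq:slice}.
\end{proof}

\subsection{Three close eigenvalues}

\begin{proposition}\label{prop:triple}
Let $0<a\le1/(5C_1)$ and $Z=a\ell$. There is $c>0$ such that
\begin{align}
 \Pp(\cC_\eps^\beta,\ d_*\le\eps,\ \nu\text{ is not $Z$-tame})
 &\le\eps^{3+c},\label{eq:triple-wild}\\
 \Pp(\cC_\eps^\beta,\ d_*\le e^{-5C_1Z},\ \nu\text{ is $Z$-tame})
 &\le\eps^{3+c}.\label{eq:triple-tame}
\end{align}
\end{proposition}

\begin{proof}
Let $\delta$ be $\eps$ or $e^{-5C_1Z}$. The number of $t_j\ge1/2$ is
$\preceq1$, so $\|R_\sigma\|\le4K/\delta$ for some $\sigma=1+j\delta/K$
with integer $0\le j\le K$. Let $\phi_1',\dots,\phi_m'$ be the
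eigenfunctions for $\nu'$ with eigenvalue at least $1/2$; here $m\preceq1$.
The observables $F^\delta_{ij}=\delta^2\ip{\phi_i'}{R_\sigma\phi_j'}$ are
admissible and bounded by $K^2\delta$.

Let $P$ be the spectral projection of $T$ on $[3/4,\infty)$. The Green
operators of $\nu$ and $\nu'$ differ by $o(1)$ in norm, so unit vectors in
the range of $P$ are within $o(1)$ of $\operatorname{span}(\phi_i')$. Hence
$P$ maps this span onto its range, with a bounded right inverse. For a unit
$f\in V(\delta)$, choose $\tilde f$ in the span with
$P\tilde f=\delta^{-1}(1-\sigma T)f$ and $\|\tilde f\|\le C$. Then
$\|\delta R_\sigma\tilde f-f\|_\infty\preceq\delta$. By
\eqref{eq:derivative}, for unit $f,f'\in V(\delta)$ there are $c_{ij}$ with
\begin{equation}\label{eq:span}
 \Bigl\|T(ff')-\sum c_{ij}\nabla F_{ij}^\delta\Bigr\|_H\preceq\delta,
 \qquad\sum|c_{ij}|\preceq1.
\end{equation}

For \eqref{eq:triple-wild}, take orthonormal $f_1,f_2,f_3\in V(\eps)$ and
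put $\mathcal D=\det(f_i(z_j))$. For a unit $f$ in their span, the Gram
determinant of $ff_1,ff_2,ff_3$ in $L^2(\nu)$ is
$\frac16\int\mathcal D^2\prod_jf(z_j)^2\,d\nu^3$. By Hadamard's inequality,
its average over $f$ is at least $c\int\mathcal D^4d\nu^3\ge c\nu(D)^{-3}$.
For some $f$, therefore, $\|ff'\|\succeq\|f'\|$ for all $f'$ in the span.
By \eqref{eq:duality} the three vectors $T(ff_i)$ span a volume $\succeq1$.
By \eqref{eq:span} so do three of the $\nabla F_{ij}^\eps$.
Lemma~\ref{lem:ball} and a union bound over $\sigma$ and the indices give
$\Pp'$-probability at most $K^C\eps^3$. Now use \eqref{eq:wild}.

For \eqref{eq:triple-tame}, let $\mathcal E\subset H$ be the span of the
three products in \eqref{eq:transversal}. Let $V$ be a three-dimensional
subspace of $V(\delta)$, with $\delta=e^{-5C_1Z}$. For $f\in V$, the
determinant of the map $f'\mapsto\operatorname{proj}_{\mathcal E}T(ff')$
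from $V$ to $\mathcal E$ is odd in $f$. It vanishes somewhere on the unit
sphere, so $T(ff')\perp\mathcal E$ for some unit $f,f'\in V$. By
\eqref{eq:product} and \eqref{eq:transversal}, the four products span a
volume at least $ce^{-4C_1Z}$. By \eqref{eq:span}, three of the
$\nabla F^\eps_{ij}$ and one of the $\nabla F^\delta_{ij}$ span a volume
$\succeq e^{-4C_1Z}$. Lemma~\ref{lem:ball} bounds the probability by
$K^C\eps^3\delta e^{4C_1Z}=K^C\eps^{3+C_1a}$.
\end{proof}

\section{Isolated pairs}\label{sec:pairs}

\begin{proposition}\label{prop:pair}
For every $a>0$ there is $c>0$ such that
\[
 \Pp(\cC_\eps^\beta,\ d_*>1/\beta,\ \nu\text{ is not $a\ell$-tame})
 \le\eps^{3+c}.
\]
\end{proposition}

Let $\mathcal R$ be the maximum of $1$ and of the numbers
$(r_Qr_{Q'})^{-1}$ with $Q\sim Q'$ and $\nu'(Q),\nu'(Q')\ge K^{-11}$. The
bounds \eqref{eq:moments} pass to $\nu'$, because $\nu\ge\nu'/2$ with
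conditional probability at least $1/2$. For $1<q<4/\gamma^2$ and
$1<p<2q-1$ they give
$\E\mathcal R^p\le1+K^C\sum_{Q,Q'}(r_Qr_{Q'})^{2q-p}\le K^C$. By
\eqref{eq:wild} and H\"older's inequality it suffices to prove, for regular
$\nu'$, that
\begin{equation}\label{eq:goal}
 \Pp'(\cC_\eps^\beta,\ d_*>1/\beta)\le e^{\ell^{2/3}}\eps^3\mathcal R.
\end{equation}
We multiply the measure by one of $1,1+\eps,1+2\eps$ and take a union
bound. After replacing $\eps,\beta$ by $4\eps,2\beta$, we may thus assume
$\|R_1\|\le\eps^{-2}$.

The idea is as follows. If one resonant mode has size $s\ll1$ where the
other lives, the three collision equations may have a Jacobian of order $s$
only. Such decay is itself unlikely, and we recover the factor $s$ by
adding local averages of the mode to the observables. The next lemma
supplies the required minor. It is proved in Appendix~\ref{sec:matrix}, and
its norms are $\ell^\infty$ operator norms.

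\begin{lemma}\label{lem:matrix}
Let $L$ be large in terms of $\beta$, and let $\sA$ be a real $d\times d$
matrix with $d\le L$. Suppose that $\|(\sA-\zeta)^{-1}\|\le L$ whenever
$\zeta\in\mathbb C$ is at distance at least $1/(10\beta)$ from
$\{t\in\R:1/\beta\le|t|\le\beta\}$. Suppose the indices are divided into
groups, with $|\sA_{ij}|\ge e^{-h_m}$ for distinct $i,j$ in the $m$th
group, where $h_m\ge0$. Put $\Xi=\sum_m(h_m+\log L)$. If $x\ne y$, there are
distinct indices $x=i_0,i_1,\dots,i_n=y$ with
\[
 \bigl|\det\bigl((\sA^{-1})_{i_a,i_{b-1}}\bigr)_{a,b=1}^n\bigr|
 \ge L^{3n-C_\beta\Xi}\,|\sA_{yx}|.
\]
\end{lemma}

\subsection{Sites and resonant modes}

Write $KI$ for the closed concentric dilate of a square $I$. The maximal
dyadic squares with $KI\subset D$ and $\nu'(KI)\le1/K$ tile $D$. If $2I$
meets $2I'$, maximality forces the sides to differ by a factor at most two.
So there is a smooth partition of unity $(\chi_I)$, with $\chi_I$ supported
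in $2I$ and $\|\chi_I\|_H\le C$. Take $\cH$ from the regularity of $\nu'$.
Call $I$ a \emph{site} if $2I$ meets a square $Q$ with $Q\in\cH$ or
$r_Q>K^{-2}$, and if $\int\chi_I\,d\nu'\ge K^{-10}$. Number the sites
$I_1,\dots,I_d$, so that $d\le K^{11}$, and put
\[
 m_i=\int\chi_i\,d\nu',\qquad\bar\chi_i=\chi_i/m_i,\qquad
 \chi_0=1-\sum_{i=1}^d\chi_i,\qquad
 \hat f=(\ip{\bar\chi_i}f)_{i\le d}.
\]
The functions $\bar\chi_i$ do not depend on $\xi$.

We have $\int\chi_0\,d\nu\le C/K$. Indeed, the squares that fail the first
condition have total mass $O(1/K)$. At most $K^5$ squares satisfy it. To
see this, note that those whose parent $I'$ has $\nu'(KI')>1/K$ occupy
$O(\ell)$ scales, with $O(K^3\ell)$ at each scale. All others have side
$\asymp\dist(I,\partial D)/K$, so there are $O(K^2)$ of them per Whitney
square. The second condition thus discards mass $O(K^{-5})$.

Harnack's inequality for the part of $\nu$ outside $KI_i$, and
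\eqref{eq:regular} for the part inside, give
\begin{equation}\label{eq:osc}
 \operatorname{osc}_{2I_i}Tf\preceq\|f\|_\infty/K.
\end{equation}
Fix a $\nu$ in the event \eqref{eq:goal}. By \eqref{eq:osc},
$\sum_im_i(\hat\phi_a)_i(\hat\phi_b)_i=\delta_{ab}+o(1)$ for
$a,b\in\{k,k+1\}$. By Cauchy--Binet there are sites $x\ne y$ at which the
$2\times2$ minor of $(\hat\phi_k,\hat\phi_{k+1})$ has modulus $\succeq1$.
Define
\[
 \sS=\bigl(\ip{\bar\chi_i}{R_1\bar\chi_j}\bigr)_{i,j\in\{x,y\}}^{-1},
 \qquad(u,v)=(R_1\bar\chi_x,R_1\bar\chi_y)\,\sS.
\]
Let $P$ be the orthogonal projection on
$V=\operatorname{span}(\phi_k,\phi_{k+1})$. Since $R_1(1-P)$ is bounded,
$\|\sS\|\preceq\eps$. By construction $\hat u_x=\hat v_y=1$ and
$\hat u_y=\hat v_x=0$. Also $(1-T)u$ and $(1-T)v$ are $O(K^C\eps)$ in
$L^\infty\cap H$. Hence $u,v$ are within $K^C\eps$ of the basis $u_0,v_0$
of $V$ with the same normalization, and their norms in $L^\infty\cap H$ are
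$\preceq1$. Their oscillation on each $2I_i$ is $\preceq1/K$. The entries
of $\sS$ and of $\hat u$ are admissible observables.

Let $\cA$ be the algebra of continuous functions on $\overline D$ that lie
in $\R+H$, with the submultiplicative norm
$\|f\|_\cA=\|f\|_\infty+K^{-1}\|\nabla f\|_{L^2(D)}$. Put
\[
 \omega_i^0=\sup_{\|f\|_\cA\le1}\ip{f\bar\chi_i}u,\qquad
 s=\eps\vee\omega_y^0,\qquad\omega_i=s\vee\omega_i^0,\qquad
 \omega=\operatorname{diag}(\omega_i).
\]
Then $|\hat u_i|\le\omega_i\preceq1$, $\omega_x\ge1$ and
$\omega_y=s\preceq1/K$. Call $i$ \emph{active} if $\omega_i^0\ge s$. For
active $i$ choose $\psi_i$ with $\|\psi_i\|_\cA\le1+1/K$ and
$\ip{\psi_i\bar\chi_i}u=\omega_i$, and let $\Phi_i$ be the signed measure
$\omega_i^{-1}\psi_i\bar\chi_iu\,\nu$. For the other sites let $\Phi_i$ be
the probability measure proportional to $\chi_i\nu$. In both cases
\begin{equation}\label{eq:state}
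 \Phi_i(1)=1,\qquad|\Phi_i(f)|\le(1+1/K)\|f\|_\cA,\qquad
 |\Phi_i|\le\eps^{-2}\nu|_{2I_i}.
\end{equation}

\subsection{Reduction to a finite matrix}

Put $p_j(z)=\Phi_j(G(z,\cdot))$. Although $\Phi_j$ is signed, $p_j$ is
positive. More precisely, for $z'\in2I_j$,
\begin{equation}\label{eq:potential}
 \begin{aligned}
 &|p_j(z)-G(z,z')|\le CG(z,z')/K&&\text{if }z\notin\tfrac K4I_j,\\
 &c\le p_j(z)\le C\ell,\quad G(z,z')\ge2c&&\text{if }z\in\tfrac K4I_j.
 \end{aligned}
\end{equation}
In the first case apply \eqref{eq:state} to $G(z,\cdot)-G(z,z')$ times a
cutoff supported in $3I_j$, and use the gradient bound for positive
harmonic functions. In the second case $G(z,z')\ge2c$ because
$KI_j\subset D$. Let $f$ be $G(z,\cdot)$ truncated to $[2c,C\ell]$. Then
$\|\nabla f\|_{L^2(D)}\preceq1$, and $|p_j(z)-\Phi_j(f)|\le\eps$ by
\eqref{eq:regular}. This gives the upper bound. Applying \eqref{eq:state}
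to $C\ell-f$ gives $\Phi_j(f)\ge2c-o(1)$.

Let $\sR$ be the operator with kernel $G(z,z')-\sum_jp_j(z)\chi_j(z')$
relative to $\nu$. Let $N_z$ be the union of the $2I_j$ with
$z\in\frac K4I_j$. It lies in $KI_j$ for the largest of these squares, so
$\nu(N_z)\le2/K$. By \eqref{eq:potential},
\[
 |\sR(z,z')|\preceq\bigl[K^{-1}+\one_{N_z}(z')+\chi_0(z')\bigr]G(z,z').
\]
Thus \eqref{eq:regular} and \eqref{eq:3G} give
\[
 \|\sR\|_{L^\infty\to L^\infty}\preceq1/K,\qquad
 \int|\sR(z,z')|\,G(z',z'')\,\nu(dz')\preceq G(z,z'')/K.
\]
Since $p_j\preceq T\bar\chi_j\preceq p_j$, the Neumann series yields
$(1-\sR)^{-1}p_j\ge p_j/2$. Define
\begin{equation}\label{eq:M}
 M_{ij}=m_j\ip{\bar\chi_i}{(1-\sR)^{-1}p_j}
 \ge K^{-11}\inf_{2I_i\times2I_j}G.
\end{equation}
Each $2I_i$ meets a Whitney square of $\nu'$-mass at least $K^{-11}$, so
$M_{yx}\ge K^{-12}/\mathcal R$. From $Tf=\sR f+\sum_jm_j\hat f_jp_j$ we get
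the exact identity
\begin{equation}\label{eq:exact}
 (1-M)\hat f=\bigl[(1-\sR)^{-1}(1-T)f\bigr]^{\wedge}.
\end{equation}
Put $\sA=1-M+\hat u\,\mathbf e_x^{\top}+\hat v\,\mathbf e_y^{\top}$, where
$\mathbf e_i$ are the coordinate vectors. Then $\sA_{yx}=-M_{yx}$, and
$\sA\hat u=\hat u+O(K^C\eps)$ by \eqref{eq:exact}.

We check the hypotheses of Lemma~\ref{lem:matrix}. Write
$1-\sA=\mathsf E\mathsf J$, where $\mathsf Ef=\hat f$ and
$\mathsf J\theta=\sum_j\theta_jm_j(1-\sR)^{-1}p_j-\theta_xu-\theta_yv$.
Both factors have supremum operator norm $\preceq1$, and
\[
 \mathsf J\mathsf E=T(1-P)+\mathsf n+O(\ell^C/K),\qquad
 \mathsf nf=Pf-\hat f_xu_0-\hat f_yv_0.
\]
The operator $\mathsf n$ vanishes on $V$ and has range in $V$. So the
resolvent of $T(1-P)+\mathsf n$ at $\zeta$ is
$(1+\mathsf n/\zeta)(\zeta-T(1-P))^{-1}$. At a fixed distance from the
spectrum of $T(1-P)$ its norm on $L^\infty$ is $\preceq1$, because $T$ maps
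$L^2(\nu)$ to $L^\infty$. This bound passes to $\mathsf J\mathsf E$ by
perturbation. It passes to $\mathsf E\mathsf J$ by
$(\zeta-\mathsf E\mathsf J)^{-1}
=\zeta^{-1}[1+\mathsf E(\zeta-\mathsf J\mathsf E)^{-1}\mathsf J]$.
The resolvent hypothesis thus holds with a bound $\preceq1$.

Let $L$ be a large fixed power of $K$, chosen at the end; the constants $C$
in the exponents below do not depend on this choice. Let $\{x\}$ and $\{y\}$ be groups. The
other sites for which $2I_i$ meets a square with $r_Q\ge e^{-\sqrt\ell}$
form one group, with $h_m\le C\sqrt\ell$ by \eqref{eq:M}. Each remaining
site meets one of the $O(\sqrt\ell)$ smaller squares of $\cH$. Each such
square gives a group with $h_m\le C\log K$. Thus
$\Xi\le C\sqrt\ell\log L$. In the minor given by the lemma, the weights
$\omega_i$ telescope to $\omega_x/\omega_y\ge1/s$. For
$\sB=\omega^{-1}\sA^{-1}\omega$, Cauchy--Binet therefore gives
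\begin{equation}\label{eq:gain}
 \det(1+L^{-6}\sB^\top\sB)^{1/2}\ge L^{-C\Xi}/(s\mathcal R).
\end{equation}

\subsection{The Jacobian}

For $\theta\in\R^d$ put $w(\theta)=\sum_{j\text{ active}}\theta_j\psi_j\chi_j$.
Let $r=3$ if $y$ is active and $r=2$ otherwise. We use the directions
\[
 w=w(\theta)+\sum_{b\le r}c_bw_b,\qquad
 w_1=w(\omega^{-1}\hat u),\quad w_2=\bar\chi_y/v,\quad
 w_3=\psi_y\bar\chi_y/v,
\]
indexed by $\mathbf t=(\theta,c)\in\R^{d+r}$. They satisfy
$\|w\|_\infty+\|w\|_H\le K^C|\mathbf t|$. By \eqref{eq:derivative},
\[
 -(\dot\sS_{xx},\dot\sS_{yy},\dot\sS_{xy})
 =(\ip u{wu},\ip v{wv},\ip u{wv}).
\]
Let $\mathcal S\mathbf t\in\R^r$ consist of the first $r$ of these entries,
and let $\mathcal S_0$ be the $r\times r$ block acting on $c$. In
\eqref{eq:state} a function may be truncated to its range on $2I_j$. This
gives $|\Phi_j(u)-\hat u_j|\preceq1/K$, and so
\[
 \ip u{w_1u}=\sum_{j\text{ active}}m_j\hat u_j\Phi_j(u)
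 =\|u\|^2+O(\ell^C/K)\succeq1.
\]
The other entries for $w_1$ are $O(\ell^C)$. On $2I_y$, the ratio $u/v$
agrees with a function of $\cA$-norm $\preceq1/K$. Hence the entries for
$w_2$ are $(O(\ell^Cs/K),1,0)$, and those for $w_3$ are
$(O(\ell^Cs/K),O(1),s)$. As $s=\eps$ when $r=2$, in both cases
\begin{equation}\label{eq:block}
 |\det\mathcal S_0|\succeq s^{r-2}=s\,\eps^{r-3}.
\end{equation}

Let $\mathcal F\mathbf t\in\R^{d+1}$ be the derivative of
$(\omega^{-1}\hat u,\sS_{xy}/s)$, with $\omega$ and $s$ held fixed. We claim
that
\begin{equation}\label{eq:comparison}
 |\sB\theta|\le K^C(|\mathcal F\mathbf t|+|\mathbf t|)
 \qquad\text{on }\ker\mathcal S.
\end{equation}
Write $\mathsf e$ for the right side, allowing $C$ to grow. Since
$\sB\omega^{-1}\hat u=O(K^C)$, we may absorb $c_1w_1$ into $w(\theta)$. As
$\dot\sS_{xx}=0$, \eqref{eq:derivative} shows that the derivative of
$\hat u$ is $\hat b+\hat f$, where
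\[
 b=wu+\dot\sS_{xy}\bar\chi_y,\qquad f=R_1Tb.
\]
The definition of $\omega_i$ gives $|\hat b_i|\le\omega_i\mathsf e$. For
active $j$ we have $T(\psi_j\chi_ju)=m_j\omega_jp_j$, while $\omega_j=s$
for the other sites. Truncating $G$ at $C\ell$ shows that $T(w_2u)$ and
$T(w_3u)$ are $O(Ks)$ in $L^\infty$. So \eqref{eq:exact} gives
$(1-M)\hat f=M\omega\theta+O(s\mathsf e)$. Put
$\mathbf z=\hat f+\omega\theta$. Then
$|\mathbf z_i|\le\omega_i\mathsf e$ for every $i$, and
\[
 \sA\mathbf z=\omega\theta+\mathbf z_x\hat u+O(s\mathsf e),\qquad
 \sA^{-1}\omega\theta=\mathbf z-\mathbf z_x\hat u+O(s\mathsf e).
\]
Dividing the $i$th entry by $\omega_i\ge s$ proves \eqref{eq:comparison}.

Let $\mathsf Q=(1+L^{-6}\sB^\top\sB)\oplus1$ on $\R^{d+r}$, and put
$J_0=\det(\mathcal S\mathcal S^\top)^{1/2}\ge|\det\mathcal S_0|$. Jacobi's
identity and $\mathsf Q^{-1}\ge0\oplus1$ give
\[
 J_0^2\det(\mathsf Q|_{\ker\mathcal S})
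 =\det\mathsf Q\,\det(\mathcal S\mathsf Q^{-1}\mathcal S^\top)
 \ge\det\mathsf Q\,(\det\mathcal S_0)^2.
\]
Let $\varsigma_1\ge\dots\ge\varsigma_d$ be the singular values of
$\mathcal F$ on $\ker\mathcal S$. On this subspace, \eqref{eq:comparison}
gives $\mathsf Q\le(1+L^{-4})(1+L^{-4}\mathcal F^\top\mathcal F)$. Together
with \eqref{eq:gain} and \eqref{eq:block}, this yields
\[
 J_0\prod_j(1+L^{-4}\varsigma_j^2)^{1/2}\ge L^{-C\Xi}\eps^{r-3}/\mathcal R.
\]
The factors with $\varsigma_j\le L^{3/2}$ have product at most two, and
every other factor is at most $\varsigma_j/L$. Hence, for some
$0\le q\le\ell$,
\begin{equation}\label{eq:jacobian}
 J_0\,\varsigma_1\cdots\varsigma_q\ge L^{q-C\Xi}\eps^{r-3}/\mathcal R.
\end{equation}
Here $q$ is the number of $\varsigma_j>L^{3/2}$ if that number is at most
$\ell$. Otherwise $q=\lfloor\ell\rfloor$ works, because $J_0\succeq\eps$.

By Cauchy--Binet, the rows of $\mathcal S$ and some $q$ rows of $\mathcal F$
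span a volume at least $K^{-Cq}$ times \eqref{eq:jacobian}. Passing from
$\mathbf t$ to $w\in H$ costs a factor $K^{C(q+r)}$. Apply
Lemma~\ref{lem:ball} to the corresponding $r+q$ observables. For the first
$r$ take $b_i=K\eps$. For the others take $K\omega_i$ or $Ks$, rounded up
to a power of two. For given $q$ there are at most $K^{C(q+1)}$ choices of
$x,y,r$, rows and bounds. The probability in \eqref{eq:goal} is therefore at
most
\[
 \sum_{q\le\ell}K^{C(q+1)}
 \bigl(L^{C\Xi-q}\eps^3\mathcal R+e^{-\ell^2}\bigr).
\]
Choose $L$ larger than the powers of $K$ met above. Since
$\Xi\log L\le C'\sqrt\ell(\log\ell)^4$, this proves \eqref{eq:goal} and
Proposition~\ref{prop:pair}.\qed

\section{Level repulsion and capacity}\label{sec:capacity}

\subsection{Dilation of the gap}

\begin{lemma}\label{lem:flow}
There is $a=a(D,k,\alpha)\in(0,1/(5C_1)]$ such that, for small $\eps$,
$Z=a\ell$ and $\delta\ge e^{-5C_1Z}$,
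\[
 \Pp(\cC_\eps^\beta,\ d_*>\delta,\ \nu\text{ is $Z$-tame})
 \le e^{-3}(1+\sqrt\eps)\,
 \Pp(\cC_{e\eps}^{\beta+\sqrt\eps},\ d_*>\delta-\sqrt\eps)+\eps^4.
\]
\end{lemma}

\begin{proof}
The constants in the exponents $e^{CZ}$ below depend only on $D,k,\alpha$.
Apply \eqref{eq:heat} with $\tau=1/\kappa_n\asymp1/n$. It shows that, for
$n=\lceil e^{CZ}\rceil$, the bound \eqref{eq:transversal} survives, up to a
factor two, projection on $\operatorname{span}(e_1,\dots,e_n)$. Condition on
the remaining modes, so that
$\nu=\exp(\gamma\sum_{i\le n}x_ie_i)\nu_0$ with $x$ standard Gaussian. The
event $\max|x_i|>\ell$ has probability at most $\eps^4$, and we discard it.

Let $\widetilde T(x)$ be the operator $T$ transported unitarily to
$L^2(\nu_0)$. Let $P(x)$ be its spectral projection for $t_k,t_{k+1}$. Put
\[
 \mathsf D\dot x=P(\partial_{\dot x}\widetilde T)P,\qquad
 \mathsf T=P(\widetilde T-1)P,\qquad
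 \mathcal X=\mathsf D^*(\mathsf D\mathsf D^*)^{-1}\mathsf T.
\]
The vector field $\mathcal X$ is smooth on the open set where the pair is
isolated and $\mathsf D$ maps onto the symmetric operators on the range of
$P$. Along its flow, $\operatorname{tr}\mathsf T^j$ has derivative
$j\operatorname{tr}\mathsf T^j$. So the time-one map multiplies $t_k-1$ and
$t_{k+1}-1$ by $e$.

Consider a point $x$ of the event. In the eigenbasis, the entries of
$\mathsf D\dot x$ are
$\frac\gamma2(t_a+t_b)\ip{\phi_a\phi_b}{\sum\dot x_ie_i}$. Hence
$\mathsf D\mathsf D^*\ge e^{-CZ}$. Since $\|e_i\|_\infty\le C$ and
$d_*>e^{-5C_1Z}$, analytic perturbation theory gives an orthonormal frame
for the range of $P$ on a ball of radius $e^{-CZ}$ about $x$. Its first two
derivatives are $O(e^{CZ})$. In this frame
$d\mathsf T=\mathsf D+O(e^{CZ}\|\mathsf T\|)$. On such a ball, therefore,
\[
 |\mathcal X|+|\operatorname{div}\mathcal X-3|\le e^{CZ}\|\mathsf T\|.
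\]
So the flow exists up to time one. It moves $x$ and all eigenvalues by
$O(e^{CZ}\eps)$, and it multiplies Gaussian measure by
$\exp(3+O(e^{CZ}\eps))$. The time-one map is injective, and the lemma
follows once $Ca<1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:repulsion}}

\emph{Upper bounds.} Fix $a$ as in Lemma~\ref{lem:flow}, and put
\[
 \eps_j=e^{-j},\qquad b_j=\sum_{i>j}\sqrt{\eps_i},\qquad
 P_j=\eps_j^{-3}\,\Pp(\cC_{\eps_j}^{\beta+b_j},\ d_*>1/\beta-b_j).
\]
Lemma~\ref{lem:flow} and Proposition~\ref{prop:pair}, the latter with
$2\beta$ in place of $\beta$, give
\begin{equation}\label{eq:recursion}
 P_j\le(1+\sqrt{\eps_j})P_{j-1}+C\eps_j^c
\end{equation}
for large $j$. So $(P_j)$ is bounded, and
$\Pp(\cC_\eps^\beta,\ d_*>1/\beta)\le C\eps^3$.
Proposition~\ref{prop:triple} gives
$\Pp(\cC_\eps^\beta,\ d_*\le\eps)\le C\eps^{3+c}$. Take $\beta$ large in
terms of $R$, and sum over $O(1/\eps)$ values of $\log\lambda$ in $[-R,R]$.
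This gives \eqref{eq:pair} and \eqref{eq:triple}.

For small $\gamma$, take $\alpha=1$ and $c_0=4/a(D,k,1)$ in
Lemma~\ref{lem:tail}. Tameness then fails with probability $O(\eps^4)$. By
\eqref{eq:triple-tame} and Lemma~\ref{lem:flow}, the recursion
\eqref{eq:recursion} holds with no condition on $d_*$ in $P_j$. This proves
the last assertion of the theorem.

\emph{Lower bound.} Let $k\ge2$. We use the sign-change argument of
Longuet-Higgins \cite{LH}. Consider a continuous family of compact
symmetric operators indexed by a closed planar disc. Call it \emph{twisted}
if $t_k,t_{k+1}$ stay apart from the other eigenvalues, are distinct on the
boundary circle, and have nonorientable eigenline bundles over that circle.
This property is open in operator norm. It forces $t_k=t_{k+1}$ somewhere in
the disc, since otherwise the bundles would extend over the disc.

Choose distinct $z_1,\dots,z_{k+1}\in D$ and a symmetric matrix $A$ with
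$A_{ij}=G(z_i,z_j)$ for $i\ne j$. Take $A_{11}=A_{12}A_{13}/A_{23}$, and
similarly $A_{22}$ and $A_{33}$. The leading $3\times3$ block is then
$\mathbf a\mathbf a^\top$ for a positive vector $\mathbf a$. On
$\mathbf a^\perp$ the forms $x_1^2,x_2^2,|x|^2$ are linearly independent.
So the eigenlines of $p_1x_1^2+p_2x_2^2$ turn by $\pm\pi$ as $p$ circles the
origin. If the disc of parameters $p$ is small and the remaining $A_{ii}$
are large, the family $A+\operatorname{diag}(p_1,p_2,0,\dots,0)$ is twisted.

Let $\nu_*$ be the sum of the uniform probability measures on small circles
about the $z_i$, with Green energies $\mathsf r+A_{ii}$. Let
$w_1,w_2\in C_c^\infty(D)$ satisfy $w_i=\delta_{ij}/\mathsf r$ on the $j$th
circle. Let $\mathsf r\to\infty$ and consider the symmetrized Green
operator of $e^{p\cdot w}\nu_*$. On locally constant functions it equals
$\mathsf r$ plus the above matrix plus $o(1)$. It is bounded on their
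complement, and the off-diagonal blocks are $o(1)$. So the family is
twisted for a large fixed $\mathsf r$, and we now regard it as acting on
$H$.

As in Section~\ref{sec:ucp}, weak convergence of measures under a uniform
bound \eqref{eq:frostman} implies norm convergence on $H$. Scalar factors
play no role, so we may replace $\nu_*$ by $e^\psi dz$ with
$\psi\in C_c^\infty(D)$. Let $\mu_n$ be the conditional expectation of
$\mu$ given the modes of index above $n$. By reverse martingale
convergence, almost surely $\mu_n\to dz$ weakly, with bounded constants in
\eqref{eq:frostman}. The first $n$ modes are independent of $\mu_n$ and
small with positive probability. Now shift $h$ by
$\psi/\gamma+\frac\gamma2\sum_{i\le n}e_i^2\in H$. The Cameron--Martin
theorem shows that $e^{p\cdot w}\mu$ is twisted on an event $\mathcal B$ of
positive probability.

Shrink $\mathcal B$ so that the variables $\ip h{w_i}_H$ are bounded, and so
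that the whole family satisfies the conditions involving $R$ in
\eqref{eq:pair} for one $R$. The gap is Lipschitz in $p$ and has a zero.
Hence it is at most $\eps$ on a set of area at least $c\eps^2$. If
$\mathcal E$ is the event in \eqref{eq:pair}, Fubini's theorem and the
Cameron--Martin formula give
\[
 c\eps^2\Pp(\mathcal B)\le
 \int\Pp(h\in\mathcal B,\ h+p\cdot w/\gamma\in\mathcal E)\,dp
 \le C\Pp(\mathcal E).
\]
This completes the proof.\qed

\subsection{Final proof of Theorem~\ref{thm:main}}

Let $k\le N-2$ with $N$ finite. Split $\Sigma_k$ into the part where
$y_{k-1}=y_k$, the part where $y_{k+1}=y_{k+2}$, and the rest. For these
parts let $g(y)$ be $y_{k+1}-y_{k-1}$, $y_{k+2}-y_k$ and $y_{k+1}-y_k$,
respectively. Each part is a countable union of compact sets $A$ on which
$g=0$. By Theorem~\ref{thm:repulsion}, for each $A$ there is
$\chi\in C_c^\infty(\R^N)$, equal to one near $A$, with
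\[
 \Pp(Y\in\operatorname{supp}\chi,\ g(Y)\le\eps)\le C\eps^2.
\]
For small $\gamma$ the same holds for $k=N-1$, with $g=y_N-y_{N-1}$ and any
compact $A\subset\Sigma_{N-1}$. The variable $\Lambda$ has an exponential
tail. Splitting at $\Lambda=C\log(1/\eps)$ and using \eqref{eq:response}, we
obtain
\begin{equation}\label{eq:energy}
 \E[\Gamma(g(Y));\ Y\in\operatorname{supp}\chi,\ g(Y)\le\eps]
 \le C\eps^2\log(1/\eps),\qquad\eps\le\tfrac12.
\end{equation}
Choose smooth $v_n:\R\to[0,1]$, equal to one below $e^{-n^2}$ and to zero
above $e^{-n}$, with $|v_n'(t)|\le C/(t\log(1/t)\log n)$. Then
$u_n=\chi\,v_n(g)$ is in $C_c^\infty(\R^N)$ and equals one near $A$. Summing
\eqref{eq:energy} over the ranges $e^{-j-1}<g\le e^{-j}$ gives
\[
 E_0^{\min}(u_n,u_n)+\|u_n\|_{L^2(\rho)}^2
 \le\frac C{(\log n)^2}\sum_{j=n}^{n^2}\frac1j
 +C\,\E[\Lambda;\ Y\in\operatorname{supp}\chi,\ g(Y)\le e^{-n}]
 \longrightarrow0.
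\]
So $A$ has zero capacity, and so does $\Sigma_k$ by countable subadditivity.
The form $E_*$ extends $E_0^{\min}$, so its capacity is no larger. A set of
zero capacity is not hit from $\rho$-almost every starting point
\cite[Chapter 4]{FOT}. This proves (ii) and (iii).

For (i), take $N=k+2$ above and regard the $u_n$ as cylinder functions.
Their form norms do not change, so $\Sigma_k$ has zero capacity for
$N=\infty$. Also $u_n(Y)\to0$ in $\mathbb D^{1,2}$. With quasi-continuous
versions of the $Y_i$, the function $u_n(Y)$ is quasi-continuous and equals
one on $\{Y\in A\}$. Hence $\{Y_k=Y_{k+1}\}$ has zero Gaussian capacity. The
Ornstein--Uhlenbeck process avoids such sets, and quasi-continuous functions
are continuous along its paths \cite[Chapters III and IV]{MR}. A union over
$k$ finishes the proof.\qed

\appendix
\section{Uniform GMC estimates}\label{sec:gmc}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
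By \eqref{eq:frostman}, the upper bound in \eqref{eq:tame} fails with
probability $O(e^{-pZ})$. Any $p\ge3$ is allowed with $\alpha=1$ if $\gamma$
is small. For the lower bound, rescale a small disc $B(z,r)$ near $D_0$ to
unit size. The covariance is then at most that of a fixed free field plus
$\log(1/r)+C$. Kahane's inequality and the finiteness of negative moments
\cite[Theorems 2.1 and 2.12]{RV} give
\[
 \E\mu(B(z,r))^{-p}\le Cr^{-2p-\gamma^2p(p+1)/2}.
\]
A union bound over dyadic grids gives failure probability $O(e^{-pZ})$
whenever $p\ge1$ and $\gamma^2(p+1)\le8$.

For condition $\mathrm L$ we use a checkerboard estimate: if $F_Q\ge0$
depends only on $h|_Q$, then
\begin{equation}\label{eq:checker}
 \E\prod\nolimits_QF_Q\le\prod\nolimits_Q(\E F_Q^{p_0})^{1/p_0}.
\end{equation}
By \cite[Theorem 1]{CDP}, this holds for finitely many jointly Gaussian
vectors whose covariance matrix is at most $p_0$ times its block diagonal.
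If $f_Q$ is the Green potential of a test function supported in $Q$, then
$\ip{f_Q}f_H=\ip{f_Q}{\eta_Qf}_H$. So \eqref{eq:hardy} gives
$\|\sum f_Q\|_H^2\le p_0\sum\|f_Q\|_H^2$, which is the required covariance
bound. Martingale approximation and Fatou's lemma yield \eqref{eq:checker}.

By \eqref{eq:frostman}, $a_Q\le C\mu(Q)[\Lambda+\log_+(1/\mu(Q))]$. Hence
$\|a_Q\|_{L^p}\le Cr_Q^{1.9}$ for $1\le p<4/\gamma^2$, by
\eqref{eq:moments}. Put $\theta=Z/\sqrt r$ and
$X_Q=\min\{\theta a_Q,\log(1/r_Q)\}$ for $r_Q\le r$. If $\sum X_Q\le Z$, then
$\mathrm L(Z,r,1)$ holds with $\cH=\{Q:\theta a_Q\ge\log(1/r_Q)\}$. By
\eqref{eq:checker}, for $b>0$,
\[
 p_0\log\Pp\Bigl(\sum X_Q>Z\Bigr)\le-bZ+\sum\log\E e^{bX_Q}.
\]
For $b=1/10$ we have $\E e^{bX_Q}\le1+C\theta r_Q^{1.8}$. The last sum is
then at most $CZr^{0.3}\le bZ/2$, which proves the first assertion.

Now let $b$ be arbitrary and $r=r_0$. The squares with
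$r_Q\ge\theta^{-2/3}$ contribute $O(\theta^{2/3}\log\theta)$ to the sum. For
the others,
\[
 \E e^{bX_Q}\le1+e^b\theta\,\E a_Q+r_Q^{-b}\,\Pp(a_Q>r_Q^{3/2})
 \le1+C\theta r_Q^{1.9}+Cr_Q^{0.4p-b}.
\]
For small $\gamma$ we may take $0.4p\ge b+2$. The sum is then $o(Z)$, which
proves the second assertion.
\end{proof}

\section{Minors of an inverse matrix}\label{sec:matrix}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Assume $\sA_{yx}\ne0$ and put $\mathsf N=\sA^{-1}$, so
$\|\mathsf N\|\le L$. Give a path $i_0,\dots,i_n$ the weight
$\prod_a(L^{-4}|\mathsf N_{i_ai_{a-1}}|)$. Let $\vartheta_i$ be the largest
weight of a path from $x$ to $i$; thus $\vartheta_x=1$. For $\eta>0$ put
$\varphi_i=-\log_L(\vartheta_i+\eta)$. Then
\begin{equation}\label{eq:decay}
 |\mathsf N_{ij}|\le L^{4-(\varphi_i-\varphi_j)}.
\end{equation}

We first approximate the inverse by a polynomial, as in \cite{DMS}. On the
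contour at distance $1/(10\beta)$ from the given real set,
$|1-(2\beta\zeta)^{-2}|\le e^{-c}$. Hence
$\sA(1-\mathsf N^2/(4\beta^2))^m$ has norm at most $CLe^{-cm}$. It differs
from $\sA$ by a polynomial in $\mathsf N$. By \eqref{eq:decay} and $d\le L$,
the $(i,j)$ entry of that polynomial is at most
$L^{12m-(\varphi_i-\varphi_j)}$. For $\varphi_i\ge\varphi_j$, the choice
$m=\lfloor(\varphi_i-\varphi_j)/24\rfloor$ gives
$|\sA_{ij}|\le CLe^{-c(\varphi_i-\varphi_j)}$. So on the $m$th group,
$\varphi$ takes values in an interval of length $C(h_m+\log L)$. The set
$O=\bigcup_i[\varphi_i-4,\varphi_i+4]$ therefore has measure at most $C\Xi$.

Divide the indices into ordered blocks according to the components of $O$,
and put $\psi_i=|[\min\varphi,\varphi_i]\setminus O|$. Let $\mathsf N^-$
keep the entries $\mathsf N_{ij}$ for which $i$ lies in a later block than
$j$, and put $\mathsf N^+=\mathsf N-\mathsf N^-$. For such $i,j$ we have
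$0\le\psi_i-\psi_j\le\varphi_i-\varphi_j-8$. By \eqref{eq:decay}, both
$\mathsf N^-$ and $L^\psi\mathsf N^-L^{-\psi}$ have norm at most $L^{-3}$.
Thus $\|(\mathsf N^+)^{-1}\|\le2L$. This inverse is block triangular, and
conjugation by $L^\psi$ does not increase the modulus of any of its entries.
A Neumann series gives $\|L^\psi\sA L^{-\psi}\|\le4L$. Take the $(y,x)$
entry, use $\psi_y-\psi_x\ge\varphi_y-\varphi_x-|O|$, and let
$\eta\downarrow0$. We obtain
\begin{equation}\label{eq:path}
 \vartheta_y\ge L^{-C\Xi}|\sA_{yx}|.
\end{equation}

Let $x=i_0,\dots,i_n=y$ be a path of largest weight. Its vertices are
distinct and its initial segments are optimal, so
$\vartheta_{i_a}=L^{-4}|\mathsf N_{i_ai_{a-1}}|\vartheta_{i_{a-1}}
\le L^{-3}\vartheta_{i_{a-1}}$. Consider the matrix
\[
 \mathsf Z_{ab}=L^{b-a-4}\,\mathsf N_{i_ai_{b-1}}\,
 \vartheta_{i_{b-1}}/\vartheta_{i_a},\qquad1\le a,b\le n.
\]
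Its diagonal entries are $\pm1$, and $|\mathsf Z_{ab}|\le L^{-|a-b|}$. For
$b<a$ this follows from the definition of $\vartheta$, and for $b>a$ from
its decay along the path. All eigenvalues of $\mathsf Z$ thus have modulus
at least $1/2$. Therefore
\[
 |\det(\mathsf N_{i_ai_{b-1}})|=L^{4n}\vartheta_y|\det\mathsf Z|
 \ge L^{3n}\vartheta_y,
\]
and \eqref{eq:path} completes the proof.
\end{proof}

\end{document}
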